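\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ul}{\mathfrak{u}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}

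\begin{document}

\title[Higher cohomology for Frobenius kernels]{Higher cohomology for Frobenius kernels and related structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected group in characteristic $p>0$, with Borel subgroup $B=T\ltimes U$, and let $\ul=\operatorname{Lie}U$. For every root system and every prime we find the exact set of degrees in which $\opH^n(\ul,k)$ is given by Kostant's formula. We then express $\opH^n(B_r,\la)$ and $\opH^n(B,\la)$, for all $r$ and $\la$, through a twisted tensor product of ordinary Lie algebra cohomology groups. The formula holds for $n$ below a bound that is independent of the rank ($n<p$ for odd $p$ in the simply laced case), and this bound is best possible when $p$ is less than the Coxeter number. For good $p$ it follows that $\opH^n(G_r,H^0(\la))^{(-r)}$ has a good filtration in the same range. The answer is made explicit for $n=4$.
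\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The cohomology of a Borel subgroup and of its Frobenius kernels with coefficients in a character has so far been computed one degree at a time. Degree one is treated in \cite{Jan2,BNP1} and degree two in \cite{BNP2,W}. Degree three was obtained by Andersen and Rian \cite{AR} for $B$ and $p>h$, and by Bendel, Nakano and Pillen \cite{BNP3} for $B_r$, $B$ and $G_r$ under mild restrictions on $p$. The present paper treats all degrees below a bound $e$ at once. The table compares the earlier ranges with ours.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccll}
 & Group & Earlier results & This paper\\ \hline
(1) & $\opH^n(\ul,k)$ & $[n\le 3]$; $[p\ge h-1]$ & $n<d$ or $n>N-d$\\
(2) & $\opH^n(B_r,\la)$ & $[n\le3]$; $[r=1,\ p\ge h]$; $[\la=0,\ n<p/c]$ & $n<e$\\
(3) & $\opH^n(B,\la)$ & $[n\le3]$ & $n<e$\\
(4) & $\opH^n(G_r,H^0(\la))$ & $[n\le3]$; $[r=1,\ p>h]$; $[\la=0,\ n<p/c]$ & $n<e$, $p$ good\\ \hline
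\end{tabular}
\end{center}

\noindent
Here $N=\dim\ul$, and $c$ is the largest coefficient of the highest root. The numbers $d$ and $e$ are listed in Lemma~\ref{L:d} and Section~\ref{S:e}. In types $A$, $D$, $E$ we have $e=p$, and $d=p$ if $p<h-1$. The earlier results for large $p$ are in \cite{AJ,FP1,FP2,KLT,PT,UGA}, and those for $n<p/c$ are due to Ngo \cite{Ngo2}. More is known for $SL_2$ \cite{Ngo1}, and for $\la=0$ in type $A$ \cite{FP2,KSTY}. See \cite{Ben} for a survey and \cite{BN} for upper bounds on (3) in all degrees.

For (1), it is shown in \cite{UGA} that Kostant's formula \cite{Kos} fails in some degree when $p<h-1$. In type $A$, Dwyer \cite{Dw} proved that the integral homology has no $p$-torsion for $p\ge h-1$, and Lampret and Vavpeti\v{c} \cite{LV} constructed $p$-torsion in degree $p$ for smaller primes. Theorem~\ref{T:Kostant} shows, for all types and all primes, that Kostant's formula fails precisely in the degrees $d\le n\le N-d$.

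The main result, Theorem~\ref{T:main}, says that in degrees $n<e$ there is an isomorphism of $B$-modules
\begin{equation}\label{E:intro}
\opH^\bullet(U_r,k)\cong \opH^\bullet(\ul,k)\otimes K^{(1)}\otimes\cdots\otimes K^{(r-1)}\otimes S^\bullet(\ul^*)^{(r)},
\qquad K=\opH^\bullet(\ul,S^\bullet(\ul^*)),
\end{equation}
where the symmetric generators have degree two. The groups (2)--(4) are read off from it. That $K$ might be needed in higher degrees was anticipated in \cite{Ben}. For $n=3$ the condition $n<e$ is the hypothesis of \cite{BNP3} without its exclusions in types $A_4$ and $A_6$. If $p<h$, then \eqref{E:intro} is false in degree $e$ for every $r$ (Theorem~\ref{T:sharp}). Hence, for odd $p$, the formula holds through degree $n$ in all ranks if and only if $p>n$ in types $A$ and $D$, $p>n+1$ in type $C$, and $p>2n$ in type $B$.

Two things are left open. In each degree $K$ is the cohomology of a finite complex that does not depend on $r$ or $\la$, but we give it in closed form only through degree four. Also, for $p\ge h$ and $r\ge2$ we locate the first failure of \eqref{E:intro} only in type $A$ of rank at least three, where it occurs in degree $2p-h+1$ if $h$ is even, and in this degree or the next if $h$ is odd.

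Section 2 deals with $\opH^\bullet(\ul,k)$. In Section 3 we lift Lie algebra classes to $U$ and use them to split the complex that computes $U_1$-cohomology. Section 4 contains the main theorem, its sharpness, and degree four. Section 5 concerns $G_r$, and Section 6 concerns large primes in type $A$.

\subsection{\bf Notation:}
Unexplained notation is that of \cite{Jan1}.
\begin{enumerate}
\item $G$: a simple, simply connected group, split over $\mathbb F_p$, over an algebraically closed field $k$ of characteristic $p$.
\item $\Phi$, $\Phi^+$, $\Pi$, $W$, $\rho$, $h$, $X(T)$: as usual, with Bourbaki numbering, and $N=|\Phi^+|$. Type $B_2$ is regarded as $C_2$. A string such as $121$ stands for $\al_1+2\al_2+\al_3$.
\item $B=T\ltimes U$: the Borel subgroup of the negative roots. We put $U_0=1$ and $U_\infty=U$.
\item $\phi_\be\in\Lambda^1(\ul^*)$ and $y_\be\in S^1(\ul^*)$: the vectors of weight $\be\in\Phi^+$ dual to a Chevalley basis. The $\Z$-span of that basis is $\ul_\Z$.
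\item $S^b=S^b(\ul^*)$ and $K^{a,b}=\opH^a(\ul,S^b)$. We grade $K=\bigoplus K^{a,b}$ by $a+2b$.
\item $\Phi_w=\Phi^+\cap w\Phi^-$, $\ga_w=-w\cdot0=\sum_{\be\in\Phi_w}\be$, and $\phi_w=\bigwedge_{\be\in\Phi_w}\phi_\be$.
\item $\nl_\al$: the nilradical of the minimal parabolic $P_\al\supset B$ for $\al\in\Pi$. Thus $\ul=kx\oplus\nl_\al$, where $x=x_{-\al}$.
\end{enumerate}

\section{Ordinary $\ul$-cohomology}

\subsection{\bf Reduction to rank one:}
The weight space $\Lambda^\bullet(\ul^*)_{\ga_w}$ is spanned by $\phi_w$, so $\phi_w$ gives a non-zero class over any field. Over $\Q$ these classes form a basis \cite{Kos}. For a $B$-module $M$, the ideal $\nl_\al$ yields the exact sequence
\begin{equation}\label{E:HS}
0\to \operatorname{coker}\bigl(x\mid \opH^{j-1}(\nl_\al,M)\bigr)\otimes\al\to\opH^j(\ul,M)\to\ker\bigl(x\mid\opH^j(\nl_\al,M)\bigr)\to0,
\end{equation}
which also holds over $\Z$. The next lemma is a Lie algebra version of Demazure's argument \cite{Dem}. Its group version underlies the computations in \cite{AR}.

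\begin{lem}\label{L:rankone}
Let $M$ be a finite-dimensional $P_\al$-module. Suppose that $|\pr\mu\al|<p$ for all weights $\mu$ of $\opH^{j}(\nl_\al,M)$ and of $\opH^{j-1}(\nl_\al,M)$. If $m=\pr\ga\al\ge1$, then
$$\dim\opH^j(\ul,M)_\ga\le\dim\opH^{j-1}(\ul,M)_{\ga-(m-1)\al}.$$
\end{lem}

\begin{proof}
Over the Levi factor of $P_\al$, both modules are direct sums of Weyl modules of dimension at most $p$. So $\ker x$ is spanned by lowest weight vectors, and $\operatorname{coker}x$ by highest weight vectors. In particular, $\ga$ is not a weight of the right-hand term of \eqref{E:HS}. On $\opH^{j-1}(\nl_\al,M)$ we have $(\operatorname{coker}x)_{\ga-\al}\cong(\ker x)_{s_\al(\ga-\al)}$, and $s_\al(\ga-\al)=\ga-(m-1)\al$. Now apply \eqref{E:HS} in degree $j-1$.
\end{proof}

Let $\mu$ be a sum of $j$ distinct roots in $\Phi^+\setminus\{\al\}$. Counting the roots with $\pr\be\al=\pm2$ gives
\begin{equation}\label{E:bounds}
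|\pr\mu\al|\le j\ \ (A,D,E),\qquad 2j\ \ (B),\qquad j+1\ \ (C),\qquad \min(2j,j+3)\ \ (F_4).
\end{equation}
In all types we also have $|\pr\mu\al|\le h-2$. Indeed, $\Phi^+\setminus\{\al\}$ is stable under $s_\al$, and $\sum_{\be>0}|\pr\be\al|\le2(h-1)$.

\subsection{\bf The number $d$:}
Put
$$I=\{\ell(w):\ w\in W,\ \pr{w\cdot0}\al\ge p\text{ for some }\al\in\Pi\},\qquad d=\min I.$$
Since $\pr{w\cdot0}\al=\hgt(w^{-1}\al^\vee)-1$, the set $I$ is empty exactly when $p\ge h-1$. In that case $d=\infty$.

\begin{lem}\label{L:d}
If $p<h-1$, then $I=\{d,d+1,\dots,N-1-d\}$, and $d$ is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Phi$ & $A_l,D_l,E_l$ & $B_l$ & $C_l$ & $F_4$ $(p=2,3,5,7)$ & $G_2$\\ \hline
$d$ & $p$ & $\lceil p/2\rceil$ & $p-1$ & $1,2,3,5$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
We must find how many simple reflections are needed to take a simple coroot to one of height greater than $p$. As long as the highest coroot has not been reached, the greatest heights attainable in $j=0,1,2,\dots$ steps are
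\begin{equation}\label{E:heights}
\begin{gathered}
j+1\ \ (A,D,E),\qquad 2j+1\ \ (B),\qquad 1,3,4,5,\dots\ \ (C),\\
1,3,5,6,7,9,10,11\ \ (F_4),\qquad 1,4,5\ \ (G_2).
\end{gathered}
\end{equation}
This gives the table. In type $G_2$, the coroots crossed by the two reduced expressions of the longest element have heights $1,4,3,5,2,1$ and the reverse. So $I=\{1,2,3,4\}$ for $p=2,3$. We now exclude $G_2$.

The \emph{level} of a panel of the Coxeter complex is the smaller of the lengths of the two chambers containing it. Call a panel \emph{high} if it lies in a hyperplane $H_\be$ with $\be>0$ and $\hgt\be^\vee>p$. Then $I$ is the set of levels of high panels. If $F$ has level $j$, then $-F$ has level $N-1-j$. Hence $I\subseteq[d,N-1-d]$.

Let $F\subset H_\be$ be a high panel of level $d$. The panels in $H_\be$ are the chambers of a hyperplane arrangement in $H_\be$. So $F$ is joined to $-F$ by a chain of such panels in which neighbours share a face of codimension two. Let $\Phi'$ be the rank two system of such a face, with $m\le4$ positive roots. The two neighbours have levels $j_0+i$ and $j_0+m-1-i$ for some $j_0$ and $0\le i<m$. If these differ by more than one, then $i\in\{0,m-1\}$, and $\be$ is simple in $\Phi'\cap\Phi^+$. The panels of the intermediate levels around the face then belong to non-simple roots of $\Phi'\cap\Phi^+$. Their coroots are higher than $\be^\vee$, so these panels are high. Thus no level is skipped.
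\end{proof}

\subsection{\bf Kostant's formula:}
The following holds with no restriction on $p$.

\begin{thm}\label{T:Kostant}
\begin{itemize}
\item[(a)] As a $T$-module, $\opH^n(\ul,k)\cong\bigoplus_{\ell(w)=n}-w\cdot0$ if and only if $n<d$ or $n>N-d$.
\item[(b)] $\opH_n(\ul_\Z,\Z)$ has $p$-torsion if and only if $d\le n\le N-1-d$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: if $j<d$, then $|\pr\mu\al|<p$ for all $\al\in\Pi$ and all weights $\mu$ of $\opH^j(\nl_\al,k)$.}
For $p\ge h-1$ use the bound $h-2$. Otherwise \eqref{E:bounds} and Lemma~\ref{L:d} cover every case except $F_4$ with $p=7$, $j=4$ and $\al$ short.

In that case it suffices, by symmetry, to exclude $\pr\mu\al=-7$. Such a weight space of $\Lambda^4(\nl_\al^*)$ is spanned by a single monomial. Its factors come from the three long roots with $\pr\be\al=-2$ and from one short root $\de$. The monomial is not a cocycle if one of these long roots is a sum of two short roots outside $\{\al,\de\}$. For $\al=\al_3$ use one of the decompositions $1222=0111+1111=0001+1221$. For $\al=\al_4$ use one of
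$$0120=0010+0110,\qquad 1120=0010+1110,\qquad 1220=0110+1110.$$

\emph{Step 2: the formula holds for $n<d$ and for $n>N-d$.}
Let $\ga$ be a weight of $\opH^n(\ul,k)$ with $0<n<d$. It is a non-empty sum of positive roots, so $m=\pr\ga\al\ge1$ for some $\al\in\Pi$. By Lemma~\ref{L:rankone} and induction on $n$, we have $\ga-(m-1)\al=\ga_w$ for some $w$. Then $\ga=s_\al\ga_w+\al=\ga_{s_\al w}$, and this weight space is spanned by $\phi_{s_\al w}$. For $n>N-d$, Poincar\'e duality shows that $\opH^n(\ul,k)$ has the dimension given by the formula.

\emph{Step 3: if $j\in I$, then $\opH^{j+1}(\ul_\Z,\Z)$ has $p$-torsion.}
Choose $w$ and $\al$ with $\ell(w)=j$ and $m=\pr{w\cdot0}\al\ge p$. Let $Y$ be the sum of the weight spaces of $\opH^j(\nl_{\al,\Z},\Z)$ with weight in $\ga_w+\Z\al$, and let $L$ be $Y$ modulo torsion. Since $\al\notin\Phi_w$, the class of $\phi_w$ is non-zero in $L$. By \eqref{E:HS} and Kostant's theorem over $\Q$, the lowest weights of the $\mathfrak{sl}_2$-module $L\otimes\Q$ are distinct and have the form $\ga_{w'}$ with $\ell(w')=j$. But $w'\rho\in w\rho+\Z\al$ forces $w'\in\{w,s_\al w\}$, and so $w'=w$. Therefore $L\otimes\Q$ is irreducible of dimension $m+1>p$.

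Divided powers act on $L$, so $x^p=p!\,x^{(p)}$ annihilates $L/pL$. Thus $x$ has at least two Jordan blocks on $L/pL$. The top weight space of $L/xL$ is $\Z$ and the others are finite, so one of the finite ones has order divisible by $p$. The corresponding weight space of $Y/xY$ is finite and maps onto it. By \eqref{E:HS}, it embeds in $\opH^{j+1}(\ul_\Z,\Z)$.

By universal coefficients, $\opH_j(\ul_\Z,\Z)$ and $\opH^{j+1}(\ul_\Z,\Z)$ have the same torsion, and $p$-torsion there produces extra classes in both $\opH^j(\ul,k)$ and $\opH^{j+1}(\ul,k)$. Both assertions now follow from Steps 2 and 3 and Lemma~\ref{L:d}.
\end{proof}

\section{Ordinary, restricted and rational cohomology}

\subsection{}\label{S:e}
The following is in force for the rest of the paper.

\begin{assump}
The prime $p$ is odd, and $p\ne3$ if $\Phi$ has type $G_2$.
\end{assump}

Define $e$ by the table below. Note that $e\le p$, and that $e=d$ whenever $d$ is finite.
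\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Phi$ & $A_l,D_l,E_l$ & $B_l$ & $C_l$ & $F_4$ $(p=3,5,7)$ & $F_4$ $(p\ge11)$ & $G_2$\\ \hline
$e$ & $p$ & $(p+1)/2$ & $p-1$ & $2,3,5$ & $p-3$ & $\lfloor 2p/3\rfloor$\\ \hline
\end{tabular}
\end{center}

\subsection{\bf Root sums:}
Arguments with congruences between sums of roots are central in \cite{BNP2,BNP3}. We need only the following one.

\begin{lem}\label{L:sums}
Let $a+2b<e$ and $a'\le a$. Let $\ga$ be a weight of $K^{a,b}$ and $\ga'$ a weight of $K^{a',b}$.
\begin{itemize}
\item[(a)] If $\ga-\ga'\in p\Z\Phi$, then $\ga=\ga'$.
\item[(b)] $\pr\ga\al>-p$ for all $\al\in\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
Put $n=a+2b$. Leave aside for the moment the case of $F_4$ with $p=7$, $a=4$, $b=0$. In all other cases we prove the lemma for the weights of the cochain spaces $\Lambda^a(\ul^*)\otimes S^b$ and $\Lambda^{a'}(\ul^*)\otimes S^b$.

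Suppose that $\ga-\ga'=p\nu$ with $0\neq\nu\in\Z\Phi$. The dominant conjugate of $\nu$ is not minuscule. Hence $|\pr{\ga-\ga'}\be|\ge2p$ for some short root $\be$. Now $\ga-\ga'$ is a signed sum of at most $2a$ distinct positive roots and of $2b$ further roots. Outside type $G_2$ we have $|\pr\de\be|\le2$ for all $\de\in\Phi^+$. Equality holds for one root in types $A$, $D$, $E$, for three in type $C$, and for seven in type $F_4$. In type $G_2$ the six values are $3,3,2,1,1,0$. So $|\pr{\ga-\ga'}\be|$ is at most
$$2n+1\ (A,D,E),\quad 4n\ (B),\quad 2n+3\ (C),\quad \min(4a+4b,\,2n+7)\ (F_4),\quad 3n+3\ (G_2).$$
Each of these is less than $2p$, which proves (a).

As a $T$-module, $\Lambda^a(\ul^*)\otimes S^b$ is a sum of modules $\Lambda^i(\nl_\al^*)\otimes S^j(\nl_\al^*)\otimes t\al$ with $t\ge0$. The $\al$-strings of weights in $\Lambda^i(\nl_\al^*)\otimes S^j(\nl_\al^*)$ are unbroken and symmetric. So if $\pr\ga\al\le-p$, then $\ga+p\al$ is also a weight, contrary to (a).

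In the remaining case $d=5$, so $\ga=\ga_w$ and $\ga'=\ga_{w'}$ with $\ell(w),\ell(w')\le4$. Part (b) holds by the definition of $d$. Suppose that $\ga-\ga'=7\nu\ne0$. For long $\be$ we have $|\pr{\ga-\ga'}\be|\le9$, so $|\pr\nu\be|\le1$. This forces $\nu$ to be a short root. From $|w\rho|=|w'\rho|$ we get $w^{-1}w'=s_\de$, where $\de$ is a short root with $\pr\rho\de=7$. Thus $\de=1121$. But $\ell(s_\de)=9>\ell(w)+\ell(w')$, a contradiction.
\end{proof}

\subsection{\bf Lifting classes to $U$:}
For a $B$-module $M$ there is a $B$-equivariant spectral sequence (\cite{FP1,AJ}, \cite[I.9.20]{Jan1})
\begin{equation}\label{E:FP}
E_2^{2i,j}=(S^i)^{(1)}\otimes\opH^j(\ul,M)\Rightarrow\opH^{2i+j}(U_1,M).
\end{equation}
Its odd columns vanish, and one edge map is restriction to $\ul$. It is a spectral sequence of modules over $(S^\bullet)^{(1)}$, acting through the edge homomorphism $\iota:(S^\bullet)^{(1)}\to\opH^{2\bullet}(U_1,k)$.

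\begin{prop}\label{P:lift}
If $a+2b<e$, then the restriction map $\opH^a(U,S^b)\to\opH^a(\ul,S^b)$ is surjective.
\end{prop}

\begin{proof}
Let $z\in K^{a,b}$ be a non-zero class of weight $\ga$. A differential in \eqref{E:FP} sends $z$ into a subquotient of $(S^i)^{(1)}\otimes K^{a',b}$ with $i>0$ and $a'<a$. By Lemma~\ref{L:sums}(a), $\ga$ is not a weight of this module. So $z$ lifts to some $z_1\in\opH^a(U_1,S^b)_\ga$.

By \eqref{E:FP} and the same lemma, a weight of $\opH^j(U_1,S^b)$ with $j\le a$ that is congruent to $\ga$ modulo $p\Z\Phi$ lies in $\ga+p\N\Phi^+$. The augmentation ideal of $k[U/U_1]$ has its weights in $p\N\Phi^+\setminus\{0\}$. So for $i>0$ and $j\le a$, there are no non-zero normalized $i$-cochains of weight $\ga$ on $U/U_1$ with values in $\opH^j(U_1,S^b)$. Hence $z_1$ is invariant under $U/U_1$, and it is a permanent cycle in the Lyndon--Hochschild--Serre (LHS) spectral sequence for $U_1\unlhd U$.
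\end{proof}

\subsection{\bf A splitting:}
The next result replaces the analysis of individual differentials by a Leray--Hirsch argument. From now on, ordinary Lie algebra cohomology is regarded as a $B$-module on which $U$ acts trivially.

\begin{prop}\label{P:split}
Let $M$ be a finite-dimensional $B$-module and let $n<2p$. Suppose that $\opH^a(U,M)\to\opH^a(\ul,M)$ is surjective for all $a\le n$. Then, for $1\le r\le\infty$, there is an isomorphism of $B$-modules
$$\opH^n(U_r,M)\cong\bigoplus_{a+2c+i=n}\opH^a(\ul,M)\otimes\opH^i(U_{r-1},S^c)^{(1)}.$$
\end{prop}

\begin{proof}
Put $V=(\ul^*)^{(1)}$. We first lift $\iota:V\to\opH^2(U_1,k)$ to a class $\xi\in\Ext^2_B(V,k)$. Consider
$$E_2^{i,j}=\Ext^i_{B/U_1}(V,\opH^j(U_1,k))\Rightarrow\Ext_B^{i+j}(V,k).$$
The row $j=1$ vanishes, because the weights of $\opH^1(U_1,k)$ are roots and no root lies in $p\Z\Phi$. Let $Q=\operatorname{St}_1\otimes(p-1)\rho$. This $B$-module is injective over $U_1$, and $Q^{U_1}=k$. So the composite
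$$\Ext^i_{B/U_1}(V,k)\to\Ext^i_B(V,k)\to\Ext^i_B(V,Q)$$
is an isomorphism, and no non-zero differential lands in the row $j=0$. Hence $\iota\in E_2^{0,2}$ survives, which gives $\xi$.

For $c<p$, the module $(S^c)^{(1)}$ is a direct summand of $V^{\otimes c}$. So the $c$th cup power of $\xi$ gives a class $\xi_c\in\Ext^{2c}_B((S^c)^{(1)},k)$ that restricts to $\iota$. For $a\le n$, choose a $T$-equivariant section of the restriction map. It is an element
$$\eta_a\in\Hom_T(\opH^a(\ul,M),\opH^a(U,M))=\Ext^a_B(\opH^a(\ul,M),M).$$

Let $R$ be the complex of $U_1$-invariants of an injective resolution of $M$ over $B$. It is a complex of injective $B/U_1$-modules. For a $B/U_1$-module $Y$, the group $\Ext^j_B(Y,M)$ is therefore the group of morphisms $Y[-j]\to R$ in the derived category of $B/U_1$-modules. The cup products $\eta_a\xi_c$ thus define a morphism
$$f:\bigoplus_{a+2c\le n}\opH^a(\ul,M)\otimes(S^c)^{(1)}[-a-2c]\longrightarrow R.$$
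In \eqref{E:FP} the terms $E_2^{0,a}$ with $a\le n$ consist of permanent cycles. By the module structure, $E_2=E_\infty$ in total degrees at most $n$. In these degrees the map induced by $f$ on cohomology takes each summand into the appropriate step of the filtration, and identifies it with $E_\infty^{2c,a}$. So the source of $f$ is isomorphic to the truncation $\tau_{\le n}R$. Now take hypercohomology over $U_r/U_1$ in degree $n$.
\end{proof}

\section{$B_r$-cohomology}

\subsection{}
Define graded $T$-modules
$$\cA_r=\opH^\bullet(\ul,k)\otimes K^{(1)}\otimes\cdots\otimes K^{(r-1)},\qquad \cA_\infty=\bigcup_r\cA_r,$$
where the inclusions come from $K^{0,0}=k$. Let $m_r(n,\ga)$ be the dimension of the $\ga$-weight space of $\cA_r$ in degree $n$. In degrees below $e$, the first factor is given by Theorem~\ref{T:Kostant}.

\begin{thm}\label{T:main}
Let $n<e$, $1\le r<\infty$ and $\la\in X(T)$.
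\begin{itemize}
\item[(a)] As $B$-modules, $\displaystyle\opH^n(U_r,k)\cong\bigoplus_{c\ge0}\cA_r^{n-2c}\otimes(S^c)^{(r)}$.
\item[(b)] As $B$-modules, $\displaystyle\opH^n(B_r,\la)^{(-r)}\cong\bigoplus_{c\ge0}\ \bigoplus_{\nu\in X(T)}\bigl(S^c\otimes\nu\bigr)^{\oplus\, m_r(n-2c,\;p^r\nu-\la)}$.
\item[(c)] As $T$-modules, $\opH^n(U,k)\cong\cA_\infty^n$. Hence $\dim\opH^n(B,\la)=m_\infty(n,-\la)$.
\end{itemize}
\end{thm}

\begin{proof}
For $0\le r\le\infty$, let $\cH_r$ be the graded $B$-module having $\opH^i(U_r,S^b)$ in degree $i+2b$. Propositions~\ref{P:lift} and~\ref{P:split} show that, for $r\ge1$ and in degrees less than $e$,
$$\opH^\bullet(U_r,k)\cong\opH^\bullet(\ul,k)\otimes\cH_{r-1}^{(1)},\qquad \cH_r\cong K\otimes\cH_{r-1}^{(1)}.$$
Since $\cH_0=S^\bullet$, part (a) follows. Part (b) follows from $\opH^n(B_r,\la)=(\opH^n(U_r,k)\otimes\la)^{T_r}$.

The same relations give $\opH^\bullet(U,k)\cong\cA_r\otimes\cH_\infty^{(r)}$ in degrees less than $e$, for every finite $r$. The weights of $\cH_\infty$ lie in $\N\Phi^+$, and its zero weight space is $k$. So $\opH^n(U,k)_\ga\cong(\cA_r^n)_\ga=(\cA_\infty^n)_\ga$ once $p^r>\hgt\ga$. Finally, $\opH^n(B,\la)=\opH^n(U,k)_{-\la}$.
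\end{proof}

\begin{rem}
Suppose that $p$ does not divide $[X(T):\Z\Phi]$. A sum of fewer than $e$ roots pairs to less than $2p$ with every coroot, so it lies in $pX(T)$ only if it is zero. Hence, for $n<e$, the group $\opH^n(B_r,k)$ is $(S^{n/2})^{(r)}$ if $n$ is even and zero if $n$ is odd. Ngo \cite{Ngo2} obtained this for $n<p/c$.
\end{rem}

\subsection{\bf Sharpness of the bound:}
We use the following obstruction to lifting.

\begin{lem}\label{L:obstruct}
Let $M$ be a $B$-module, and let $z$ be a $(j-1)$-cocycle of $\nl_\al$ with values in $M$. If $x^{p-1}[z]\ne0$ in $Y=\opH^{j-1}(\nl_\al,M)$, then $[\phi_\al\wedge z]\in\opH^j(\ul,M)$ is not in the image of $\opH^j(U_1,M)$.
\end{lem}

\begin{proof}
Since $x^{[p]}=0$, the element $x^p$ is central in the enveloping algebra $\mathcal U(\ul)$. Restriction from $U_1$ to $\ul$ factors through the cohomology of $\mathcal U(\ul)/(x^p)$. This algebra has the normal subalgebra $\mathcal U(\nl_\al)$, with quotient $k[x]/(x^p)$. Compare the resulting Hochschild--Serre spectral sequence with \eqref{E:HS}. A lift of $[\phi_\al\wedge z]$ restricts to zero on $\nl_\al$. It therefore defines an element of
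$$\opH^1(k[x]/(x^p),Y)=\ker(x^{p-1})/xY$$
whose image in $Y/xY$ is $[z]$. This forces $x^{p-1}[z]=0$.
\end{proof}

\begin{thm}\label{T:sharp}
Let $p<h$ and $1\le r\le\infty$. Then the formula of Theorem~\ref{T:main} for $\opH^n(U_r,k)$ is false for $n=e$.
\end{thm}

\begin{proof}
By \eqref{E:heights}, some product $v$ of $e-1$ simple reflections satisfies $\pr{v\cdot0}\al=p-1$ for some $\al\in\Pi$. Put $w=s_\al v$ and $\ga=\ga_w=\ga_v+p\al$. Lemma~\ref{L:sums}(a) gives $\ell(w)\ge e$, so $\ell(w)=e$ and $\ell(v)=e-1$. The formula predicts that $\opH^e(U_r,k)_\ga$ contains $\phi_w$ and, if $r\ge2$, also $\phi_v\otimes\phi_\al^{(1)}$.

Write $\phi_w=\pm\phi_\al\wedge z$ with $z=s_\al\phi_v$. For $i>0$ we have $|v\rho+i\al|>|\rho|$, so $\ga_v-i\al$ is not a weight of $\Lambda^\bullet(\ul^*)$. Hence $\phi_v$ is a lowest weight vector for the Levi factor of $P_\al$, and $x^{p-1}z=\pm(p-1)!\,\phi_v$. This is non-zero in cohomology. By Lemma~\ref{L:obstruct}, $\phi_w$ does not lift to $U_1$.

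By Lemma~\ref{L:sums}(a), the only weight of $\opH^{<e}(\ul,k)$ in $\ga+p\Z\Phi$ is $\ga_v$, and it occurs once, in degree $e-1$. So \eqref{E:FP} shows that $\opH^e(U_1,k)_\ga=0$. This settles $r=1$. It also shows that the part of $\opH^j(U_1,k)$ with weights in $\ga+p\Z\Phi$ is zero for $j<e-1$, and is the character $\ga_v$ for $j=e-1$. For $r\ge2$ the LHS spectral sequence now gives
$$\dim\opH^e(U_r,k)_\ga\le\dim\opH^1(U_r/U_1,k)_{p\al}=1.\qedhere$$
\end{proof}

\subsection{\bf Degree four:}
Assume in this subsection that $e>4$. This means $p\ge5$ in types $A$, $D$, $E$, $p\ge7$ in types $C$ and $F_4$, and $p\ge11$ in types $B$ and $G_2$. To make Theorem~\ref{T:main} explicit through degree four, we need $K^{0,1}$, $K^{0,2}$, $K^{1,1}$ and $K^{2,1}$.

Let $J\subseteq\Pi$ be the support of $\ga$. The complex computing $K_\ga$ depends only on the subsystem generated by $J$, and it is a tensor product over the components of $J$.

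For $b\le2$, the space $K^{0,b}$ has as a basis the monomials of degree $b$ in the $y_\al$ with $\al\in\Pi$. Indeed, by Proposition~\ref{P:lift} a vector $f\in K^{0,b}$ of weight $\ga\neq0$ is $U$-invariant. Choose $\al\in\Pi$ with $\pr\ga\al>0$. The image of $f$ in the $P_\al$-module $S^b(\nl_\al^*)$ must vanish. So $y_\al$ divides $f$, and induction applies.

By \cite[Thm.~4.4.2]{BNP3}, the weights of $K^{1,1}$ are as follows, where $\al\neq\be$ are simple roots. The weight $\al+\be$ occurs twice if $\al\perp\be$. The weights $2\al$, and the weights $\al+\be$ and $\ga_{s_\al s_\be}$ for adjacent $\al,\be$, occur once. The cases $A_4$ and $A_6$ excluded there follow from $A_5$ and $A_7$ by the remark on supports.

\begin{prop}\label{P:four}
The weights of $K^{2,1}=\opH^2(\ul,\ul^*)$ with support $J$ are listed below, in terms of the simple roots of $J$. Exponents denote multiplicities, and $\Psi$ is irreducible of rank two. No other $J$ contributes.
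\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|}
\hline
$J$ & weights\\ \hline
$A_1\times A_1$ & $21,\ 12$\\
$A_2$ & $31,\ 13,\ 22^2$\\
$C_2$ $(\al_1$ short$)$ & $13,\ 23,\ 33,\ 32,\ 41,\ 42$\\
$G_2$ $(\al_1$ short$)$ & $13,\ 23,\ 43,\ 44,\ 51,\ 52,\ 62$\\
$A_1\times A_1\times A_1$ & $111^3$\\
$\Psi\times A_1$ & $111,\ (\ga_{s_1s_2}+\al_3)^2,\ (\ga_{s_2s_1}+\al_3)^2$\\
$A_3$ & $211,\ 121,\ 112,\ 212,\ 131^2,\ 321,\ 123$\\
$B_3$ & $211,\ 121,\ 113,\ 213,\ 131^2,\ 321,\ 125$\\
$C_3$ & $211,\ 131,\ 112,\ 122,\ 212,\ 141^2,\ 431,\ 123$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Let $\al\in\Pi$ and $m=\pr\ga\al\ge1$. Lemma~\ref{L:rankone} applies to $M=\nl_\al^*$ and $j=2$, since the pairings involved are at most $3$ in types $A$, $D$, $E$, at most $6$ in types $B$, $C$, $F_4$, and at most $7$ in type $G_2$. Combining it with the exact sequence $0\to\al\to\ul^*\to\nl_\al^*\to0$, we obtain:
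\begin{itemize}
\item[$(*)$] if $K^{2,1}_\ga\ne0$, then $\ga-\al$ or $\ga-m\al$ is a weight of $\opH^2(\ul,k)$, or $\ga-(m-1)\al$ is a weight of $K^{1,1}$.
\end{itemize}
Thus $|J|\le3$. The case $|J|=1$ gives nothing, and the disconnected cases follow from the K\"unneth formula.

Let $J$ be connected, and filter $\ul^*$ by characters. For $j\le3$, the first page of the resulting spectral sequence has, in degree $j$ and weight $\ga$, the dimension
$$c_j=\#\{(w,\be)\in W\times\Phi^+:\ \ell(w)=j,\ \ga_w+\be=\ga\}.$$
Put $\chi=c_2-c_1+c_0+\dim K^{1,1}_\ga-\dim K^{0,1}_\ga$. Then $\chi\le c_2$ and $\chi-c_3\le\dim K^{2,1}_\ga\le\chi$. The numbers $c_j$ are found from the second and third columns below. The weights with $\chi>0$ and $c_3=0$ are those in the statement, with multiplicity $\chi$. The last column lists the weights with $\chi>0$ and $c_3>0$.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
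\begin{tabular}{|c|l|l|p{4.3cm}|}
\hline
$J$ & $\ga_w$, $\ell(w)=2$ & $\ga_w$, $\ell(w)=3$ & remaining weights\\ \hline
$A_2$ & 21, 12 & 22 & 32, 23\\
$C_2$ & 31, 12 & 42, 33 & 52\\
$G_2$ & 41, 12 & 62, 44 & 72, 73\\
$A_3$ & 101, 210, 120, 021, 012 & 220, 022, 212, 131, 321, 123 & 122, 132, 221, 231\\
$B_3$ & 101, 210, 120, 021, 013 & 220, 024, 033, 213, 131, 321, 125 & 124, 132, 133, 135, 143, 221, 223, 231, 232, 242, 322, 332\\
$C_3$ & 101, 210, 120, 031, 012 & 220, 042, 033, 212, 141, 431, 123 & 133, 142, 152, 221, 231, 233, 241, 252, 322, 331, 341\\ \hline
\end{tabular}
\end{center}
Each remaining weight violates $(*)$ for some $\al$, except $52$ in $C_2$, $72$ in $G_2$ and $124$ in $B_3$. In the first two cases the $2$-cochains of that weight are spanned by $\phi_{10}\phi_{21}y_{21}$ and by $\phi_{10}\phi_{31}y_{31}$, respectively. Neither is a cocycle.

For $124$ take $\al=\al_3$, so that $m=4$. The argument for $(*)$ shows that $K^{2,1}_{124}=0$ if $\phi_{s_2s_1}y_{\al_3}$ is non-zero in $K^{2,1}_{121}$. The complex in weight $121$ is the same as in type $A_3$. There, $\phi_{s_2s_1}y_{\al_3}$ and $\phi_{s_2s_3}y_{\al_1}$ span the one-dimensional space $K^{2,1}_{121}$, and the graph automorphism interchanges them up to sign. So both are non-zero.
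\end{proof}

\section{$G_r$-cohomology}

\subsection{}
We use a theorem of Kumar, Lauritzen and Thomsen \cite[Thms.~2 and~7]{KLT}: if $p$ is good and $\nu$ is dominant, then $R^i\ind_B^G(S^c\otimes\nu)=0$ for $i>0$, and $\ind_B^G(S^c\otimes\nu)$ has a good filtration. The passage from $B_r$ to $G_r$ follows \cite{AJ,BNP3}.

\begin{thm}\label{T:Gr}
Let $p$ be good, $\la$ dominant, $r\ge1$ and $n<e$. Then, as $G$-modules,
$$\opH^n(G_r,H^0(\la))^{(-r)}\cong\bigoplus_{c\ge0}\ \bigoplus_{\nu\text{ dominant}}\ind_B^G\bigl(S^c\otimes\nu\bigr)^{\oplus\, m_r(n-2c,\;p^r\nu-\la)}.$$
In particular, this module has a good filtration.
\end{thm}

\begin{proof}
Suppose that $m_r(j,p^r\nu-\la)\ne0$ with $j\le n$. Then $p^r\nu=\la+\sum_{i<r}p^i\ga_i$, where the $\ga_i$ are weights of $K$ in degrees less than $e$. By Lemma~\ref{L:sums}(b), for $\al\in\Pi$,
$$p^r\pr\nu\al\ge-(p-1)(1+p+\cdots+p^{r-1})>-p^r.$$
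So $\nu$ is dominant. Consider the spectral sequence \cite[II.12.2]{Jan1}
$$E_2^{i,j}=R^i\ind_B^G\bigl(\opH^j(B_r,\la)^{(-r)}\bigr)\Rightarrow\opH^{i+j}(G_r,H^0(\la))^{(-r)}.$$
By Theorem~\ref{T:main}(b) and \cite{KLT}, we have $E_2^{i,j}=0$ for $i>0$ and $j\le n$. So the abutment in degree $n$ is $E_2^{0,n}$.
\end{proof}

\section{Large primes in type $A$}

\subsection{}
For a fixed group the range can be longer than $e$. In type $A$ we determine it to within one degree. The lifting below uses van Est's method of comparing group and Lie algebra cohomology through invariant forms.

\begin{thm}
Let $G=SL_h$ and $p\ge h$.
\begin{itemize}
\item[(a)] Theorems~\ref{T:main} and~\ref{T:Gr} hold for all $n\le2p-h$.
\item[(b)] Let $h\ge4$. For $r=2$, Theorem~\ref{T:main}(a) is false in degree $2p-h+1$ if $h$ is even, and in degree $2p-h+2$ if $h$ is odd.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $a+2b\le2p-h$, then $\min(a,h-1)+b<p$, as one sees by treating $b\le p-h$ and $b>p-h$ separately. This inequality gives the conclusion of Lemma~\ref{L:sums}(b). It remains to show that it implies the conclusion of Proposition~\ref{P:lift}, since nothing else about $e$ was used apart from $n<2p$.

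Identify $U$ with the group of upper unitriangular matrices $g=(g_{ij})$. Let $U$ act by right translation on its de Rham complex $\Omega$. For any $U$-module $M$, the complex $\Omega\otimes M$ consists of injective modules, and its invariants form the standard complex for $\opH^\bullet(\ul,M)$. The map $\opH^\bullet(U,M)\to\opH^\bullet(\ul,M)$ induced by $k\to\Omega$ is restriction, since both are morphisms of $\de$-functors and they agree in degree zero.

Let $D\subset\Omega$ be spanned by the monomials that, for each $t$, have total degree less than $p$ in the variables $g_{tj}$, $dg_{tj}$ of row $t$. Right translation acts on each row by affine substitutions, so $D$ is $U$-stable. It is a tensor product of de Rham complexes truncated below degree $p$, and hence a resolution of $k$. An invariant cocycle in $D^a\otimes M$ therefore defines a class in $\opH^a(U,M)$ that lifts it. So it suffices to show that $(\Omega^a\otimes S^b)^U\subseteq D^a\otimes S^b$.

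The components of an invariant form are sums of products of $a$ entries $\theta_{ij}$ of $dg\,g^{-1}$ and $b$ matrix coefficients $g_{is}(g^{-1})_{s'j}$ of $\ul^*$, where $i\le s<s'\le j$. The entry $(g^{-1})_{s'j}$ involves only the rows from $s'$ on, and has degree at most one in each. So each of the $a+b$ factors has degree at most one in each row.

Fix $t$. The form $\theta_{ij}$ does not involve row $t$ if $i>t$ or $j\le t$. There are $h-t$ forms $\theta_{tj}$. For $i<t<j$ we have $\theta_{ij}=\theta'_{ij}+(g^{-1})_{tj}\theta_{it}$, where $\theta'_{ij}$ does not involve row $t$. Since $\theta_{it}\wedge\theta_{it}=0$, each $i<t$ contributes at most one to the degree in row $t$. So any product of the $\theta_{ij}$ has degree at most $h-1$ in row $t$. The total is at most $\min(a,h-1)+b<p$, as required.

(b) Let $m$ be the even member of $\{h-1,h\}$, and put $b=p-m+1$, which is even. Index the positive roots by pairs $i<j$. With a suitable choice of signs, the differential is given by
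$$d\phi_{ij}=\sum_s\phi_{is}\phi_{sj},\qquad dy_{ij}=\sum_s(\phi_{is}y_{sj}-y_{is}\phi_{sj}).$$
Let $\Delta=y_{13}y_{24}-y_{14}y_{23}$. Then $d\Delta$ lies in the ideal generated by $\phi_{13},\phi_{23},\phi_{24}$. So $\phi_{23}\wedge z$ is a cocycle, where
$$z=\phi_{13}\,\phi_{24}\phi_{25}\cdots\phi_{2m}\,\Delta^{b/2}.$$

Take $\al=\al_2$, and let $\bar z$ be the image of $z$ under $S^b\to S^b(\nl_\al^*)$. It is obtained by replacing $\Delta$ with $y_{13}y_{24}$. It is a product of $m-2+b=p-1$ highest weight vectors of two-dimensional modules for the Levi factor of $P_\al$. Its class is non-zero, as one sees by restricting both the Lie algebra and the coefficients to the abelian subalgebra with roots $13,24,\dots,2m$. Hence $x^{p-1}[\bar z]=\pm(p-1)!\,s_\al[\bar z]\ne0$, and so $x^{p-1}[z]\neq0$. By Lemma~\ref{L:obstruct}, the dimension of $\opH^{m-1}(U_1,S^b)$ is strictly smaller than that of the $E_2$-term of \eqref{E:FP} in total degree $m-1$.

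Let $n=m-1+2b=2p-m+1$, so that $n<2p$. By the proof of (a), Proposition~\ref{P:split} applies to $M=k$ in degree $n$. It gives
$$\opH^n(U_2,k)\cong\bigoplus_{a+2c+i=n}\opH^a(\ul,k)\otimes\opH^i(U_1,S^c)^{(1)}.$$
Replacing each $\opH^i(U_1,S^c)$ by the $E_2$-term of \eqref{E:FP} yields the formula of Theorem~\ref{T:main}(a). This lowers the dimension of no summand, and it raises that of the summand $(a,c,i)=(0,b,m-1)$.
\end{proof}

\end{document}
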